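\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bfield}{\beta_{\mathrm{field}}}
\newcommand{\gfield}{\gamma_{\mathrm{field}}}
\newcommand{\bgrp}{\beta_{\mathrm{grp}}}
\newcommand{\ggrp}{\gamma_{\mathrm{grp}}}
\newcommand{\Dspan}{D_{\mathrm{span}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
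\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Two-sided degree bounds for fields of rational invariants\\ of arbitrary finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariant polynomials of degree at most $d$ of a finite group $G\subset GL_N(\CC)$ cannot generate its field of rational invariants if a larger linear group fixes them all. We show that this obstruction nearly determines the generation degree of the field. For real representations, the generation degree is at most five times the degree needed to single out $G$, plus $O(\min(N,a\log N))$, where $a$ is the largest degree of an alternating section of $G$. For complex representations the error term becomes a factor. In particular, every solvable permutation group of degree $N$ has $N$ algebraically independent invariants of degree $O(\log N)$. We also prove a transference theorem: for every finite linear group, the generation degree is, within a factor $O(N^2\log N)$, the reciprocal of the distance from the identity to the nearest other group element.
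\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $N\geq2$, and let $G\subset GL(V)$ be a nontrivial finite group. The subject of this article is the pair of numbers
\begin{align*}
\bfield&:=\min(d:\CC[V]^G_{\leq d}\text{ generates the field }\CC(V)^G),\\
\gfield&:=\min(d:\CC[V]^G_{\leq d}\text{ contains a transcendence basis of }\CC(V)^G),
\end{align*}
where $\CC[V]^G_{\leq d}$ is the space of invariant polynomials of degree at most $d$. We bound them from both sides, for all $G$ and $V$. Neither number is affected by base change \cite[Lemma~2.1]{BGHR}, so the results apply over every field of characteristic zero.

\subsection{Context and motivation}

\paragraph{Degree bounds for fields.}
Blum-Smith, Garcia, Hidalgo and Rodriguez \cite{BGHR} proposed a systematic study of $\bfield$ and $\gfield$, parallel to the study of Noether numbers. Their motivation is orbit recovery, in which one estimates a vector in a real representation from noisy copies moved by random group elements. At a high noise level $\sigma$, a generic orbit can be estimated from $O(\sigma^{2\bfield})$ samples, and $\sigma^{2\gfield}$ is the order of the number needed to estimate it up to finitely many alternatives \cite{BBK}. One therefore wants the size of these two numbers for a given representation. For abelian groups, \cite{BGHR} reduces this to a lattice problem. The nonabelian case is posed there as Question~5.8.

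\paragraph{The symmetry obstruction.}
Define
\[
G^{(d)}:=\{g\in GL(V): f\circ g=f\text{ for all }f\in\CC[V]^G_{\leq d}\},
\]
a linear analogue of Wielandt's closures of a permutation group \cite{Wie}, and put
\[
\bgrp:=\min(d:G^{(d)}=G),\qquad \ggrp:=\min(d:G^{(d)}\text{ is finite}).
\]
The group $G^{(d)}$ fixes the field generated by $\CC[V]^G_{\leq d}$, so
\[
\ggrp\leq\bgrp\leq\bfield\qquad\text{and}\qquad\ggrp\leq\gfield.
\]
Often $\bgrp$ is visibly small, because $G$ is given as the automorphism group of some structure. For example, $\bgrp\leq3$ for the automorphism group of a graph acting on the vertices.

If $G$ is abelian, the field generated by $\CC[V]^G_{\leq d}$ is generated by monomials, and so is the fixed field of a diagonal group. Hence $\bfield=\bgrp$ and $\gfield=\ggrp$; this is one way to read the lattice reduction of \cite[Section~2]{BGHR}. For nonabelian groups the equalities fail. The symmetric group $\Sym_N$ has $\bgrp\leq3$ and $\gfield=N$. Our main goal is to determine how badly they can fail.

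\subsection{Results and methods}

\paragraph{Results.}
Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line, and $\log$ has base $2$. Let $a\geq2$ be the largest integer such that the alternating group $\Alt_a$ is a section of $G$, that is, a quotient of a subgroup. Put
\[
\lambda:=\min(N,\,a\log N).
\]
If $G$ is solvable, then $\lambda\leq4\log N$.

\begin{theorem*}[Comparison---Theorem~\ref{thm:main}]
If $G$ preserves a nondegenerate quadratic form, in particular if $V$ is the complexification of a real representation, then
\[
\gfield\leq3\ggrp+C\lambda\qquad\text{and}\qquad\bfield\leq\max(\bgrp,\ 5\ggrp+C\lambda).
\]
For arbitrary $G$ and $V$,
\[
\gfield\leq C\lambda\ggrp\qquad\text{and}\qquad\bfield\leq\max(\bgrp,\ C\lambda\ggrp).
\]
\end{theorem*}

Thus $\bgrp\leq\bfield\leq5\bgrp+CN$ for every finite real linear group, and the error term drops to $C\log N$ for solvable groups. The first error term has the optimal order. The second is optimal up to a factor $\log\log N$. The coefficient $5$ cannot be lowered below $2$, and for complex groups a factor $N$ can be necessary (Section~\ref{sec:sharp}).

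It follows that every permutation group has $\gfield\leq Ca\log N$, and that the automorphism group of any graph has $\bfield\leq Ca\log N$ (Corollary~\ref{cor:perm}). Along the way we show that $\bfield\leq Cr$ for every nontrivial representation of a finite simple group of Lie type of rank $r$ (Corollary~\ref{cor:simple}).

Our second main result estimates all of these degrees from eigenvalues alone. Write the eigenvalues of $g\in G$ as $e^{2\pi iy_j}$ with $|y_j|\leq1/2$, and put
\[
\theta:=\min_{g\neq1}\max_j|y_j|.
\]
Following \cite{BD}, let $\Dspan$ be the least $d$ such that $\CC[V]_{\leq d}$ spans $\CC(V)$ over $\CC(V)^G$. This is the quantity in Reiner's question \cite[Question~5.11]{BGHR}.

\begin{theorem*}[Transference---Theorem~\ref{thm:transference}]
For every $G$ and $V$,
\[
\frac1\theta\leq\ggrp\leq\gfield\leq\bfield\leq2\Dspan+1\leq\frac{C\min(a,N)\,N\log N}{\theta}.
\]
\end{theorem*}

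The inequality $\bfield\leq2\Dspan+1$ is due to Blum-Smith and Derksen \cite[Theorem~1.1]{BD}; the substance of the theorem is the last inequality. The lower bound is attained, and the upper bound is optimal up to the factor $\log N$. One consequence is that $\bfield\leq CN^2\log N$ for all finite subgroups of $GL_N(\QQ)$.

\paragraph{Methods.}
A local map that preserves enough invariants also preserves the flat connection on $V$. It is then linear, and lies in some $G^{(d)}$. This argument, in the spirit of Cartan's moving frames, requires a coordinate system of invariants and a frame of equivariant vector fields, both of low degree. We build them from polynomials that cut a generic $G$-orbit down to the orbit of a subgroup. Clifford theory reduces the construction of such polynomials to primitive groups, where we use character estimates and a random orbit. Through the results we cite, the proofs depend on the classification of finite simple groups.

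\subsection{Prior art}

The bound $\bfield\leq|G|$ is from \cite{FKW}. The paper \cite{BGHR} proves $\gfield\geq|G|^{1/N}$, and proves $\bfield\leq(p+3)/2$ for most representations of $\ZZ/p\ZZ$. Many cases of the sharper bound it conjectures for $\ZZ/p\ZZ$ are established in \cite{BCG}, which also shows that $\Dspan\leq|G|/2$ apart from essentially scalar representations. We do not address that conjecture. Edidin and Katz \cite{EK} proved $\bfield\leq3$ when $V$ contains the regular representation, and the inequality of \cite{BD} generalizes this. For permutation groups, the elementary symmetric polynomials give $\gfield\leq N$, and G\"obel's theorem \cite{Gob} gives $\bfield\leq\max(N,\binom N2)$. To our knowledge, no earlier estimate determines $\bfield$ for all finite groups to within a factor polynomial in $N$.

Several of our tools have precedents. Summing an interpolation polynomial over the group is a classical way to make invariants, used recently for separation in \cite{HDPD}. Larsen and Tiep \cite{LT} use their character bound to control tensor powers of representations of simple groups; Corollary~\ref{cor:simple} is a counterpart for generic orbits. The use of alternating sections to measure a group goes back to Babai, Cameron and P\'alfy \cite{BCP}. For abelian groups, Theorem~\ref{thm:transference} is a lattice transference inequality of the kind proved by Banaszczyk \cite{Ban}.

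\medskip
Section~\ref{sec:reduction} reduces the comparison theorem to an interpolation problem. Section~\ref{sec:primitive} treats that problem for primitive linear groups and for permutation groups. Section~\ref{sec:general} proves the comparison theorem and discusses its sharpness. Section~\ref{sec:transference} proves the transference theorem, and Section~\ref{sec:questions} lists open questions.

\section{Invariant fields and cutoffs}\label{sec:reduction}

\subsection{Basic setup}

We use the following notation.
\begin{itemize}
\item A property holds for \emph{general} $v$ if it holds on a nonempty Zariski-open set.
\item $\partial_wF$ is the derivative of a polynomial $F$ along $w\in V$.
\item For $X\in\End(V)$, put $(X\cdot F)(x):=dF_x(Xx)$. This has degree at most $\deg F$. If $F$ is $G$-invariant and $g\in G$, then
\begin{equation}\label{eq:equivariance}
\big((gXg^{-1})\cdot F\big)(gx)=(X\cdot F)(x).
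\end{equation}
\item Given a decomposition $V=V_1\oplus\dots\oplus V_k$ into nonzero subspaces, $P_i$ is the projection to $V_i$, and $x_i:=P_ix$. We identify $\End(V_i)$ with $P_i\End(V)P_i$.
\end{itemize}

\begin{observation}\label{obs:nonzero}
If $X\in\End(V)$ and $w\in V$ are nonzero, then $X\cdot F\neq0$ and $\partial_wF\neq0$ for general $F\in\CC[V]^G_{\leq\ggrp}$.
\end{observation}

\begin{proof}
If $X\cdot F=0$ for all such $F$, then the finite group $G^{(\ggrp)}$ contains $\exp(\CC X)$, which is impossible. For the second assertion, take $X$ with image $\CC w$.
\end{proof}

\begin{lemma}\label{lem:hessian}
Fix a decomposition $V=V_1\oplus\dots\oplus V_k$, and let $F\in\CC[V]^G_{\leq\ggrp}$ be general.
\begin{enumerate}
\item The map $V\to\CC^k$ with coordinates $P_i\cdot F$ is dominant.
\item At a general $v$, the differentials of the functions $X\cdot F$, for $X\in\bigoplus\End(V_i)$, span $V^*$.
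\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum_{\alpha\in S}F_\alpha$, where $F_\alpha\neq0$ has multidegree $\alpha\in\ZZ^k$. Since $F$ is general, $S$ contains every multidegree that occurs in an invariant of degree at most $\ggrp$. If $y\in\QQ^k$ is orthogonal to $S$, then $\sum y_iP_i$ annihilates all these invariants, so $y=0$. Thus $S$ spans $\QQ^k$.

The matrix $M:=(P_j\cdot(P_i\cdot F))_{i,j}$ equals $\sum_\alpha F_\alpha\,\alpha\alpha^{\mathsf T}$. By the Cauchy--Binet formula,
\[
\det M=\sum_B\det(B)^2\prod_{\alpha\in B}F_\alpha,
\]
where $B$ runs over the bases of $\QQ^k$ contained in $S$. Choose a linear functional that is injective on $S$. By the exchange property, exactly one basis maximizes the sum of its values. The term of that basis has a multidegree shared by no other term, so $\det M\neq0$. The columns of $M(v)$ are the derivatives at $v$ of the map in (1) along the vectors $v_j$. This proves (1).

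Suppose $\xi\in V$ is annihilated by all the differentials in (2). Fix a nonzero $w\in V_i$; we may assume $\partial_wF(v)\neq0$. For $\ell\in V_i^*$, the function $\ell(x_i)\,\partial_wF(x)$ has the form $X\cdot F$ with $X\in\End(V_i)$. Differentiating these functions along $\xi$ shows that $\xi_i=y_iv_i$ for some $y_i\in\CC$. Differentiating the $P_i\cdot F$ then gives $M(v)y=0$, so $\xi=0$.
\end{proof}

The next lemma passes from a transcendence basis to generators.

\begin{lemma}\label{lem:rigidity}
Let $\kappa\geq1$. Suppose that $Y_1,\dots,Y_N:V\to V$ are $G$-equivariant polynomial maps of degree at most $\kappa$, linearly independent at some point. Then
\[
\bfield\leq\max(\bgrp,\ \gfield+2\kappa-2).
\]
\end{lemma}

\begin{proof}
Let $d$ be the right side, and let $e<\infty$ be the degree of $\CC(V)$ over the field generated by $\CC[V]^G_{\leq d}$. We must show $e\leq|G|$. Choose algebraically independent invariants $f_1,\dots,f_N$ of degree at most $\gfield$.

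The map defined by a basis of $\CC[V]^G_{\leq d}$ is generically finite of degree $e$. Over a suitable small ball in its image, it is a trivial covering with $e$ sheets, on which the $df_j$ are everywhere independent, as are the $Y_i$. Let $\Phi$ be the resulting biholomorphism from one fixed sheet to any sheet. Then $f\circ\Phi=f$ for all $f\in\CC[V]^G_{\leq d}$. It suffices to show that $\Phi$ is the restriction of an element of $G$.

Let $Y:V\to V$ be equivariant of degree at most $2\kappa-1$. Then $df_j(Y)$ is an invariant of degree at most $d$, so
\[
(df_j)_{\Phi(x)}\big(Y(\Phi(x))\big)=(df_j)_x\big(Y(x)\big)=(df_j)_{\Phi(x)}\big(d\Phi_xY(x)\big).
\]
As this holds for all $j$, we get
\begin{equation}\label{eq:preserve}
Y\circ\Phi=d\Phi(Y).
\end{equation}
This applies to each $Y_i$ and to each $Y_{ij}:=dY_j(Y_i)$. Differentiate \eqref{eq:preserve} for $Y_j$ along $Y_i$, and use \eqref{eq:preserve} for $Y_i$ on the left. The result is
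\[
Y_{ij}\circ\Phi=d^2\Phi(Y_i,Y_j)+d\Phi(Y_{ij}).
\]
Comparing with \eqref{eq:preserve} for $Y_{ij}$ gives $d^2\Phi=0$. Finally, \eqref{eq:preserve} for $Y(x)=x$ shows that the affine map $\Phi$ is linear. Hence $\Phi\in G^{(d)}=G$.
\end{proof}

\subsection{Reduction to an interpolation problem}

\begin{definition}
For subgroups $K'\subset K\subset G$, let $\cut(K,K')$ be the least $d$ such that for general $v\in V$ there is a $\psi\in\CC[V]^{K'}_{\leq d}$ with
\[
\psi(v)=1\qquad\text{and}\qquad\psi(gv)=0\ \text{ for all }g\in K\setminus K'.
\]
We call $\psi$ a \emph{cutoff}. We write $\cut_W(K,K')$ for the same number computed in another representation $W$ of $K$.
\end{definition}

Multiplying cutoffs shows that, for $K''\subset K'\subset K$,
\begin{equation}\label{eq:chain}
\cut(K,K'')\leq\cut(K,K')+\cut(K',K'').
\end{equation}

\begin{lemma}\label{lem:pullback}
Let $K\subset G$ act on a finite set $\Omega$, and let $K_\omega$ be a point stabilizer. Let $\varphi:V\to\CC^\Omega$ be a $K$-equivariant polynomial map of degree at most $e$.
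\begin{enumerate}
\item If the coordinates of $\varphi$ are pairwise distinct polynomials, then $\cut(K,K_\omega)\leq e(|\Omega|-1)$.
\item If $\varphi$ is dominant, then $\cut(K,K_\omega)\leq e\cut_{\CC^\Omega}(K,K_\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), normalize $\prod_{\omega'\neq\omega}(\varphi_\omega(x)-\varphi_{\omega'}(v))$. For (2), pull back a cutoff at $\varphi(v)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $V=V_1\oplus\dots\oplus V_k$, and let $b\geq0$ be an integer. Suppose that each $\End(V_i)$ is spanned by endomorphisms $X$, each of which commutes with some subgroup $K\subset G$ satisfying $\cut(G,K)\leq b$. Then
\[
\gfield\leq\ggrp+2b\qquad\text{and}\qquad\bfield\leq\max(\bgrp,\ \ggrp+4b).
\]
\end{proposition}

\begin{proof}
Fix finitely many such $X$ that span $\bigoplus\End(V_i)$, an invariant $F$ as in Lemma~\ref{lem:hessian}, and a general $v$. For each $X$, let $\psi$ be a cutoff at $v$ for the corresponding $K$. The function $h:=X\cdot F$ is $K$-invariant by \eqref{eq:equivariance}. Define
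\[
I(x):=\sum_{g\in G}\psi(gx)^2\big(h(gx)-h(v)\big),\qquad Y(x):=\sum_{g\in G}\psi(gx)\,g^{-1}Xgx.
\]

The polynomial $I$ is $G$-invariant of degree at most $\ggrp+2b$. Its terms with $g\notin K$ vanish to second order at $v$, and each term with $g\in K$ equals $\psi^2(h-h(v))$. Hence $dI_v=|K|\,dh_v$. As $X$ varies, these differentials span $V^*$ by Lemma~\ref{lem:hessian}. This proves the first inequality.

The map $Y$ is $G$-equivariant of degree at most $b+1$, and $Y(v)=|K|Xv$. These values span $V$, because every $v_i$ is nonzero. Lemma~\ref{lem:rigidity} with $\kappa=b+1$ gives the second inequality.
\end{proof}

\section{Interpolation on orbits of primitive groups}\label{sec:primitive}

In this section $H\subset GL(U)$ is a finite group, which we take to be unitary, and $m:=\dim U$.
\begin{itemize}
\item $Z$ is the group of scalars in $H$, and $\overline H:=H/Z$.
\item $\rho(h):=|\tr h|/m$. This is a function on $\overline H$.
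\item $\|h\|:=\sqrt{2-2\rho(h)}$. This is the distance from $h$ to the scalars of modulus $1$ in the normalized Hilbert--Schmidt norm. It is therefore subadditive, and invariant under conjugation and inversion.
\item $\mu(H)$ is the least integer $k\geq1$ with $\sum_{1\neq h\in\overline H}\rho(h)^{2k}\leq1/2$.
\item $D(H)$ is the least $d$ for which there are $u\in U$ and a form $f$ of degree $d$ with $f(u)=1$ and $f(hu)=0$ for all $h\in H\setminus Z$.
\end{itemize}

The last condition says that the tensors $(hu)^{\otimes d}$, for $h$ in a transversal of $Z$, are linearly independent. If it holds for one $u$, then it holds for general $u$, for larger $d$, and for subgroups of $H$. Products of linear forms give $D(H)<|\overline H|$. The average of $|\tr h|^{2k}$ over $H$ is a positive integer, so
\begin{equation}\label{eq:order}
|\overline H|\leq2m^{2\mu(H)}.
\end{equation}

\subsection{From characters to orbits}

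\begin{lemma}\label{lem:random}
There is an absolute constant $m_0$ such that, if $m\geq m_0$ and $\mu(H)\leq m^{3/4}$, then $D(H)\leq40\mu(H)$.
\end{lemma}

\begin{proof}
Put $\mu=\mu(H)$, and let $u$ be a standard complex gaussian vector. Let $h$ be nonscalar, with eigenvalues $\zeta_j$ of mean $\zeta$, and put $\rho=\rho(h)=|\zeta|$. Then
\[
\langle hu,u\rangle-\zeta|u|^2=\sum_j(\zeta_j-\zeta)(E_j-1),
\]
where the $E_j$ are independent exponential variables of mean $1$. We have $|\zeta_j-\zeta|\leq2$ and $\sum|\zeta_j-\zeta|^2\leq2m(1-\rho)$. By Bernstein's inequality \cite[Theorem~2.8.2]{Ver}, applied to real and imaginary parts, the sum has modulus at most $C(\sqrt{m(1-\rho)s}+s)$ outside an event of probability $4e^{-s}$.

Choose $s=s(h)$ by $20e^{-s}=\rho^{2\mu}+|\overline H|^{-1}$. The exceptional probabilities, summed over $1\neq h\in\overline H$, total at most $3/10$. Moreover,
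\[
s\leq C\mu(1-\rho)\log m.
\]
For $\rho<1/2$ this follows from \eqref{eq:order}. For $\rho\geq1/2$ it follows from $s\leq\ln20+2\mu\ln(1/\rho)$ and $\ln2\leq2\mu\ln(1/\rho)\leq4\mu(1-\rho)$.

Put $\eta=m^{-1/10}$. For large $m$ we have $|u|^2\geq m/2$ with probability above $1/2$. Since $\mu\leq m^{3/4}$, there is thus a unit vector $u$ such that every nonscalar $h$ satisfies
\[
|\langle hu,u\rangle|\leq\rho+\eta(1-\rho)\leq\max(\sqrt\rho,\,2\eta).
\]
For the second inequality, use $\sqrt\rho-\rho\geq\sqrt\rho\,(1-\rho)/2$ if $\sqrt\rho\geq2\eta$, and $4\eta^2\leq\eta$ otherwise. Hence
\[
\sum_{1\neq h\in\overline H}|\langle hu,u\rangle|^{40\mu}\leq\frac12+2m^{2\mu}(2\eta)^{40\mu}<1
\]
for large $m$. The Gram matrix of the tensors $(hu)^{\otimes40\mu}$ is strictly diagonally dominant, so they are independent.
\end{proof}

Recall that a \emph{component} of $H$ is a quasisimple subnormal subgroup. Let $t(H)$ be the largest $t$ such that some component of $H$ is a central extension of $\Alt_t$, and put $t(H)=1$ if there is no such component.

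We will use the following consequence of \cite{Ras,Sch}. For large $t$, a nontrivial irreducible projective representation of $\Alt_t$ is either the standard representation, of dimension $t-1$, or has dimension at least $t^2/5$. In particular $t(H)\leq Cm$.

\begin{lemma}\label{lem:quasisimple}
Let $H$ be quasisimple and irreducible, and put $t=t(H)$. Then $\mu(H)\leq Ct\log m$, $|\Out(H)|\leq m^C$, and $\rho(g)\leq1-c/t$ for $g\notin Z$. If $H$ is of Lie type of rank $r$, then moreover
\[
\mu(H)\leq C\frac{\log|H|}{\log m}\leq Cr.
\]
\end{lemma}

\begin{proof}
By adjusting constants we may ignore finitely many groups. So $\overline H$ is of Lie type, or is alternating of large degree.

\emph{Case 1: $H$ is of Lie type, of rank $r$ over $\mathbb F_q$.} We have $|H|\leq q^{Cr^2}$ and $|\Out(H)|\leq q^{Cr}$, and $H$ has at most $q^{Cr}$ conjugacy classes \cite{LP}. Every nontrivial representation has dimension at least $q^{cr}$ \cite{LaSe}. Hence every noncentral class has at least $q^{cr}$ elements, and $r\leq C\log m$. The main theorem of Larsen and Tiep \cite{LT} states that
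\[
\rho(g)\leq|g^H|^{-c\log m/\log|H|}.
\]
For $g\notin Z$ this gives $\rho(g)\leq q^{-c}$. It also gives $\rho(g)^{2k}\leq|g^H|^{-s}$ for any prescribed constant $s$, once $k$ is a large enough multiple of $\log|H|/\log m$. The sum over noncentral $g$ is then at most $q^{Cr-cr(s-1)}$, which is at most $1/2$ for large $s$.

\emph{Case 2: $\overline H=\Alt_t$.} Here $|\Out(H)|\leq2$. Suppose first that $g$ moves at least $t/4$ points. Its class in $\Alt_t$ has size at least $|\Alt_t|^c$. By \cite[Theorem~1.1]{LS01}, every element of $\Alt_t$ is therefore a product of at most $C$ conjugates of $g$. Some element has trace zero, by Burnside's theorem. Subadditivity of $\|\cdot\|$ now gives $\rho(g)\leq1-c$.

For smaller supports we use products of random conjugates, as in \cite{LT}. Let $g$ move $s>0$ points, and let $h$ be a product of $j=\lceil t/s\rceil$ independent uniformly random conjugates of $g$. By Schur's lemma, the expectation of $\tr h/m$ is $(\tr g/m)^j$. The same identity for the standard representation shows that the expected number of fixed points of $h$ is
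\[
1+(t-1)\Big(1-\frac s{t-1}\Big)^j\leq\frac t2.
\]
So $h$ moves at least $t/4$ points with probability at least $1/3$. Thus $\rho(g)^j\leq1-c$, whence $\rho(g)\leq e^{-cs/t}$. At most $t^s$ permutations move exactly $s$ points, so $\mu(H)\leq Ct\log t\leq Ct\log m$.
\end{proof}

\subsection{Linear groups}

\begin{definition}
$H$ is \emph{weakly primitive} if $U$ is isotypic for every characteristic subgroup of $H$.
\end{definition}

Primitive linear groups are weakly primitive, by Clifford's theorem. So are characteristic subgroups of weakly primitive groups.

\begin{proposition}\label{prop:mixing}
If $H$ is weakly primitive and $m\geq2$, then $\mu(H)\leq Ct(H)\log m$.
\end{proposition}

\begin{proof}
Put $t=t(H)$. Let $F$ be the Fitting subgroup of $H$, let $E=L_1\cdots L_r$ be the product of the components, and let $J=C_H(E)\supset F$. Abelian characteristic subgroups of $H$ are scalar. Since $FE$ contains its centralizer \cite[Section~31]{Asc}, we have $Z(F)=C_H(FE)=Z$. Since $U$ is isotypic for $E$,
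\[
U=U_1\otimes\dots\otimes U_r\otimes W,
\]
where $L_j$ acts irreducibly on $U_j$, and $J$ acts on $W$. Each $U_j$ has dimension at least $2$, so $r\leq\log m$.

For $g\in H$ and any subgroup $R\subset H$, we have
\begin{equation}\label{eq:commutator}
\rho(g)^2\leq\frac1{|R|}\sum_{x\in R}\rho([g,x]).
\end{equation}
Indeed, if $B$ is the average of the $R$-conjugates of $g$, then $|\tr g|^2=|\tr B|^2\leq m\tr(B^*B)=m\tr(g^{-1}B)$.

\emph{Step 1: the group $J$.} The group $F$ has class at most $2$. Otherwise the next-to-last nontrivial term of its lower central series would be abelian, characteristic and noncentral. So $A:=F/Z$ is abelian, and the commutator is a nondegenerate pairing $A\times A\to Z$. Each element of $F\setminus Z$ is conjugate to a nontrivial multiple of itself, and hence has trace zero. Representatives of distinct cosets of $Z$ in $F$ are therefore orthogonal, so $|A|\leq m^2$.

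By nondegeneracy, an automorphism of $F$ that is trivial on $Z$ and on $A$ is inner. As $C_J(F)=Z$, the group $J/F$ embeds in $\operatorname{Aut}(A)$. For $g\in J$ put $b(g)=[A:C_A(g)]$. Then \eqref{eq:commutator} with $R=F$ gives $\rho(g)^2\leq1/b(g)$; compare \cite{Isa}.

An endomorphism of $A$ with image of order $b$ is a sum of $\lfloor\log b\rfloor$ endomorphisms with cyclic image. There are at most $|A|^2$ of the latter, since each is specified by a character and an element. Applying this to $g-1$, we see that at most $|A|^{2\log b}\leq b^{4\log m}$ automorphisms have $b(g)=b$. Thus
\[
\sum_{1\neq g\in J/Z}\rho(g)^{2k}\leq m^2\sum_{b\geq2}b^{4\log m-k},
\]
and $\mu(J)\leq C\log m$.

\emph{Step 2: cosets of $H_0:=EJ$.} The function $\rho$ is multiplicative over the tensor factors. By Step~1 and Lemma~\ref{lem:quasisimple}, there is a $k\leq Ct\log m$ with
\[
\sum_{h\in H_0/Z}\rho(h)^{2k}\leq(3/2)^{r+1}\leq2m.
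\]
The same bound holds for the sum over any coset $gH_0/Z$. Indeed, that sum is $m^{-2k}|H_0/Z|$ times the trace of $g$ on the $H_0$-invariants of $(U\otimes U^*)^{\otimes k}$, and this trace is largest for $g=1$.

\emph{Step 3: pointwise bounds.} We claim that $\rho(g)\leq1-c/t$ for all $g\in H\setminus Z$. For $g\in J$ this follows from Step~1. If $g\notin J$, then some $[g,x]$ with $x\in E$ is nonscalar, because $E$ is perfect. This commutator lies in $E$, so Lemma~\ref{lem:quasisimple} gives $\rho([g,x])\leq1-c/t$. The claim follows from $\|[g,x]\|\leq2\|g\|$.

Next suppose that $g$ moves $s$ of the components. Choose a set of at least $s/3$ of them that is disjoint from its image under $g$, and let $R$ be their product. For $x\in R$, the elements $g^{-1}x^{-1}g$ and $x$ act on different tensor factors, so $\rho([g,x])\leq\rho(x)$. By character orthogonality, the mean of $\rho^2$ on $R$ is at most $4^{-s/3}$. Hence \eqref{eq:commutator} gives $\rho(g)^2\leq2^{-s/3}$.

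\emph{Step 4: summation.} The elements inducing a given permutation of the components form at most $\prod|\Out(L_j)|\leq m^C$ cosets of $H_0$. At most $r^s$ permutations move $s$ components. Therefore
\[
\sum_{1\neq h\in\overline H}\rho(h)^{2k+2k'}\leq2m^{C+1}\Big((1-c/t)^{2k'}+\sum_{s\geq2}r^s2^{-sk'/3}\Big).
\]
This is at most $1/2$ when $k'$ is a large enough multiple of $t\log m$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $H$ be weakly primitive, and put $t=t(H)$. Then one of the following holds.
\begin{enumerate}
\item $D(H)\leq C\min(m,\,t\log m)$.
\item $U=S\otimes W$, where $S=\{x\in\CC^t:\sum x_p=0\}$ with $t\geq7$, and
\[
\Alt_t\otimes1\subset H\subset\Sym_t\otimes Y
\]
for a finite group $Y\subset GL(W)$ with $D(Y)\leq Ct$. Moreover $D(H)\leq Ct^2$.
\end{enumerate}
In both cases $D(H)\leq Ctm$.
\end{proposition}

\begin{proof}
We prove simultaneously, by induction on $m$, that $D(H)\leq C_0m^2$ for a fixed large $C_0$. If $m=1$, then $D(H)=0$. If $m\geq2$ is bounded, so is $|\overline H|$, by Proposition~\ref{prop:mixing} and \eqref{eq:order}, and (1) holds. If $m$ is large and $\mu(H)\leq m^{3/4}$, then (1) holds by Lemma~\ref{lem:random} and Proposition~\ref{prop:mixing}. Choose $C_0\geq2$ to cover these cases.

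In the remaining case $m$ is large and $t\geq m^{0.7}$, by Proposition~\ref{prop:mixing}. Then $t^2/5>m$, so the corresponding component is $\Alt_t$, acting by a multiple of $S$. There is only one such component, since $(t-1)^2>m$, so it is characteristic. Write $U=S\otimes W$, and note that $(\dim W)^2\leq4m^{0.6}\leq t$.

Since $\operatorname{Aut}(\Alt_t)=\Sym_t$, every $h\in H$ is uniquely of the form $\sigma\otimes y$ with $\sigma\in\Sym_t$. Let $Y$ be the group of the $y$ that occur. The centralizer of $\Alt_t$ in $H$ is $1\otimes Y_0$, where $[Y:Y_0]\leq2$. It is characteristic in $H$, so $Y_0$ is weakly primitive. By induction, $d:=D(Y_0)\leq C_0t$.

We claim $D(Y)\leq2d+1$. We may assume that $Y$ and $Y_0$ have different images in $PGL(W)$. Let $w$ be general, and let $\Gamma$ be the set of points $[yw]\in\mathbb P(W)$ with $y\in Y\setminus Y_0$. It does not contain $[w]$, and it imposes independent conditions on forms of degree $d$. Choose a linear form $\ell$ that vanishes at $w$ but nowhere on $\Gamma$, and a form $f$ of degree $d+1$ with $f(w)=1$. For a suitable form $f'$ of degree $d$, the form $f-\ell f'$ vanishes on $\Gamma$. Multiplying it by a form that witnesses $D(Y_0)=d$ proves the claim.

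Let $z\in S$ be general, and put $q(x)=\sum x_p^2$. The form
\[
\prod_{p<p'}\big(q(z)x_p^2-z_{p'}^2q(x)\big)
\]
is nonzero at $z$. It vanishes at $\sigma z$ for every $\sigma\neq1$, as one sees from the least point moved by $\sigma$. Every form of bidegree $(e,e)$ on $S\times W$ is the pullback of a form of degree $e$ on $S\otimes W$. Using the vector $z\otimes w$, we conclude that
\[
D(H)\leq\max\big(t(t-1),\,2C_0t+1\big).
\]
As $t\leq m+1$ and $m$ is large, this is at most $C_0m^2$. This completes the induction and proves (2).
\end{proof}

We record two consequences. By Dedekind's lemma on the independence of automorphisms, $\Dspan\leq d$ if and only if the evaluation map
\begin{equation}\label{eq:evaluation}
\CC[V]_{\leq d}\to\CC^G,\qquad f\mapsto(f(gv))_{g\in G}
\end{equation}
is surjective for some $v\in V$.

\begin{corollary}\label{cor:simple}
\begin{enumerate}
\item If $G$ is a simple group of Lie type of rank $r$, then $\bfield\leq Cr$. If moreover $V$ is irreducible, then $\Dspan$ lies between two constant multiples of $\log|G|/\log N$.
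\item If $G$ is a primitive linear group with scalar subgroup $Z$, and $t=t(G)$, then
\[
|Z|\leq\gfield\leq\bfield\leq2|Z|+Ct(t+\log N).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $\bfield\leq2\Dspan+1$ \cite{BD}. In (1), let $H$ be the image of $G$ on a nontrivial irreducible summand. It has no nontrivial scalars, so $\Dspan\leq D(H)$. Apart from finitely many groups, Lemmas~\ref{lem:random} and~\ref{lem:quasisimple} give the upper bounds. The lower bound follows from $|G|\leq(N+1)^{\Dspan}$.

In (2), the degree of a homogeneous invariant is divisible by $|Z|$. For the upper bound, multiply a form witnessing $D(G)$ at $v$ by $\prod_{1\neq\zeta\in Z}(\ell-\zeta)$, where $\ell$ is a linear form with $\ell(v)=1$. This gives $\Dspan\leq D(G)+|Z|-1$. Now apply Proposition~\ref{prop:dichotomy}.
\end{proof}

\subsection{Permutation groups}

A primitive permutation group $Q$ of degree $n$ is called \emph{large} if $\Alt_t^r\subset Q\subset\Sym_t\wr\Sym_r$, acting on $r$-tuples of $j$-subsets of $\{1,\dots,t\}$. Here $t\geq5$, $1\leq j\leq t/2$, and $n=\binom tj^r$. We need three facts about primitive groups.
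\begin{itemize}
\item If $Q$ is not large, every nonidentity element moves at least $n/3$ points \cite[Theorem~2]{LSa}.
\item If $Q$ is not large, then $\log|Q|\leq C\log^2n$ \cite[Theorem~1.1]{Mar}.
\item If $Q$ has no section $\Alt_t$ with $t>a$, then it has a base of size at most $Ca$, so that $\log|Q|\leq Ca\log n$ \cite{LS99}; see also \cite{BS}.
\end{itemize}

\begin{proposition}\label{prop:permutation}
Let $K\subset G$ act on a set $\Omega$ of size $n$, and let $\omega\in\Omega$. Then
\[
\cut_{\CC^\Omega}(K,K_\omega)\leq C\min(n,\,a\log n).
\]
\end{proposition}

\begin{proof}
Choose an unrefinable chain of subgroups $K_\omega=K_0\subset\dots\subset K_h=K$. The group $K_i$ acts primitively on $K_i/K_{i-1}$, a set of size $n_i\geq2$. Summing coordinates over the disjoint sets $gK_{i-1}\omega$ gives a $K_i$-equivariant linear surjection $\CC^\Omega\to\CC^{K_i/K_{i-1}}$. We have $\sum n_i\leq n$ and $\sum\log n_i\leq\log n$. Since cutoffs can be pulled back and multiplied, we may assume that $K$ induces a primitive group $Q$ on $\Omega$.

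The construction in Lemma~\ref{lem:pullback}(1) gives the bound $n-1$. It remains to prove the bound $Ca\log n$ for large $n$. Summing a form that witnesses $D(Q)$ over $Q_\omega$ produces a cutoff. So by Lemma~\ref{lem:random} it is enough to show
\begin{equation}\label{eq:mu-perm}
\mu(Q)\leq\min(Ca\log n,\ n^{3/4}).
\end{equation}
Here $\rho(g)$ is the proportion of points fixed by $g$. If $Q$ is not large, then $\rho(g)\leq2/3$ for $g\neq1$, so $\mu(Q)\leq C\log|Q|$, and \eqref{eq:mu-perm} follows from the two bounds on $|Q|$.

Let $Q$ be large, so that $t\leq a$. If $j=r=1$, the bound $n-1$ already suffices. Otherwise $t\leq C\sqrt n$. Consider the action of $\Sym_t\wr\Sym_r$ on $rt$ letters. We claim that $\rho(g)\leq e^{-s/(2t)}$ if $g$ moves $s$ letters. Both sides are multiplicative over the cycles of $g$ on the $r$ coordinates, so we treat one cycle at a time.

A cycle of length $l\geq2$ moves $lt$ letters, and contributes a factor at most $t^{1-l}\leq e^{-l/2}$. Suppose instead that $g$ acts on a fixed coordinate by a permutation $\sigma$ moving $s'$ letters. Choose a random $j$-subset and a random letter $p$ in it. The probability that $\sigma p$ lies outside the subset is
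\[
\frac{s'}t\cdot\frac{t-j}{t-1}\geq\frac{s'}{2t}.
\]
So this coordinate contributes at most $1-s'/(2t)$, and the claim follows. At most $(rt)^s$ elements move $s$ letters. Hence $\mu(Q)\leq Ct\log(rt)\leq Ct\log n$, which gives \eqref{eq:mu-perm}.
\end{proof}

\section{The comparison theorem}\label{sec:general}

\subsection{Upper bounds for general $G$}

We say we are in the \emph{orthogonal case} if $G$ preserves a nondegenerate quadratic form $q$.

\begin{lemma}\label{lem:blocks}
There is a decomposition $V=V_1\oplus\dots\oplus V_k$, permuted by $G$, such that the stabilizer $G_i$ of $V_i$ induces a weakly primitive group $H_i$ on $V_i$. In the orthogonal case we may also require an involution $i\mapsto i^*$ of the indices such that $V_i\perp V_j$ for $j\neq i^*$.
\end{lemma}

\begin{proof}
Among the decompositions permuted by $G$, and having such an involution in the orthogonal case, choose one with $k$ maximal. The trivial decomposition qualifies. Suppose that $V_i$ is not isotypic for a characteristic subgroup $R$ of $H_i$. For each $j$ with $H_j\cong H_i$ as abstract groups, let $R_j$ be the image of $R$ under an isomorphism. It does not depend on the isomorphism. Replace each such $V_j$ by its $R_j$-isotypic components.

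The new decomposition is permuted by $G$. In the orthogonal case, $G_j=G_{j^*}$ acts on $V_j$ and $V_{j^*}$ by dual representations, so $H_j\cong H_{j^*}$. An isotypic component of $V_j$ pairs nontrivially only with the component of dual type in $V_{j^*}$. So the new decomposition again has the required involution. This contradicts the maximality of $k$.
\end{proof}

\begin{theorem}\label{thm:main}
In the orthogonal case,
\[
\gfield\leq3\ggrp+C\lambda\qquad\text{and}\qquad\bfield\leq\max(\bgrp,\ 5\ggrp+C\lambda).
\]
In general,
\[
\gfield\leq C\lambda\ggrp\qquad\text{and}\qquad\bfield\leq\max(\bgrp,\ C\lambda\ggrp).
\]
\end{theorem}

\begin{proof}
Take the decomposition of Lemma~\ref{lem:blocks}. We verify the hypothesis of Proposition~\ref{prop:reduction} with $b\leq\ggrp+C\lambda$ in the orthogonal case, and with $b\leq C\lambda\ggrp$ in general. Let $F\in\CC[V]^G_{\leq\ggrp}$ be general. Put $(F_0,e)=(q,2)$ in the orthogonal case, and $(F_0,e)=(F,\ggrp)$ in general. In both cases $F_0$ is an invariant of degree at most $e$.

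\emph{Step 1: cutting down to $G_i$.} In general, the map $(P_i\cdot F)_i:V\to\CC^k$ is $G$-equivariant by \eqref{eq:equivariance}, and dominant by Lemma~\ref{lem:hessian}. Lemma~\ref{lem:pullback}(2) and Proposition~\ref{prop:permutation} give
\[
\cut(G,G_i)\leq C\lambda\ggrp.
\]

In the orthogonal case, $V$ is the orthogonal sum of the nondegenerate spaces $V_i+V_{i^*}$. Evaluating $q$ on the projections to these spaces gives an equivariant quadratic map to a permutation representation. It is dominant, since its coordinates are nonconstant and involve disjoint sets of variables. So the stabilizer $G_i'$ of $\{i,i^*\}$ has $\cut(G,G_i')\leq C\lambda$. If $i\neq i^*$, then $P_i\cdot F\neq P_{i^*}\cdot F$ by Observation~\ref{obs:nonzero}, and Lemma~\ref{lem:pullback}(1) gives $\cut(G_i',G_i)\leq\ggrp$. Hence
\[
\cut(G,G_i)\leq\ggrp+C\lambda.
\]

By \eqref{eq:chain}, it remains to span $\End(V_i)$ by endomorphisms each commuting with a subgroup $K'\subset G_i$ such that $\cut(G_i,K')\leq Ce\lambda$.

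\emph{Step 2: cutting down to scalars.} Suppose that $K\subset G$ stabilizes a nonzero subspace $U\subset V$ and induces the group $H$ on it. Let $K'$ consist of the elements of $K$ that act on $U$ by scalars. We claim
\begin{equation}\label{eq:scalars}
\cut(K,K')\leq eD(H).
\end{equation}
Let $\pi:V\to U$ be a $K$-equivariant projection, and choose $w\in U$ with $\partial_wF_0\neq0$. Such a $w$ exists by Observation~\ref{obs:nonzero}, or because $q$ is nondegenerate. For general $v$, let $f$ be a form of degree $d=D(H)$ that witnesses $D(H)$ at $\pi v$. Put
\[
\psi(x):=f(\pi x)\,\big(\partial_wF_0(x)\big)^d.
\]
If $g\in K'$ acts on $U$ by $\zeta$, then replacing $x$ by $gx$ multiplies $f(\pi x)$ by $\zeta^d$ and $\partial_wF_0(x)$ by $\zeta^{-1}$. So $\psi$ is $K'$-invariant. It has degree at most $ed$, it is nonzero at $v$, and it vanishes at $gv$ for $g\in K\setminus K'$. This proves \eqref{eq:scalars}.

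Suppose $H_i$ falls under Proposition~\ref{prop:dichotomy}(1). Apply \eqref{eq:scalars} to $K=G_i$ and $U=V_i$. The group $K'$ is scalar on $V_i$ and preserves $\bigoplus_{j\neq i}V_j$, so it commutes with all of $\End(V_i)$. Since $t(H_i)\leq a$, we have $D(H_i)\leq C\lambda$, as required.

\emph{Step 3: the remaining blocks.} Suppose $V_i=S\otimes W$ is as in Proposition~\ref{prop:dichotomy}(2). Then $t\leq\min(a,N+1)\leq2\lambda$. Let $\varepsilon_p\in S$ be the orthogonal projection of the $p$th basis vector of $\CC^t$. The maps $M_{pp'}:x\mapsto x_{p'}\varepsilon_p$ span $\End(S)$. The group $G_i$ permutes the distinct endomorphisms $X_p:=M_{pp}\otimes1$ through its map to $\Sym_t$.

We check that the polynomials $X_p\cdot F_0$ are pairwise distinct. In general this is Observation~\ref{obs:nonzero}. In the orthogonal case we must show that $X=X_p-X_{p'}$ is not skew-adjoint for $p\neq p'$. If $i\neq i^*$, this holds because the adjoint of $X$ lies in $\End(V_{i^*})$. If $i=i^*$, the bilinear form on $V_i$ is $\Alt_t$-invariant, so it is the tensor product of the standard form on $S$ with a form on $W$. Then $X$ is self-adjoint and nonzero.

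Fix $p$ and $p'$, and let $K\subset G_i$ be the subgroup fixing both. Two applications of Lemma~\ref{lem:pullback}(1) give $\cut(G_i,K)\leq2et$. The group $K$ stabilizes $U=\varepsilon_p\otimes W$ and acts on it through a subgroup of $Y$. By \eqref{eq:scalars}, the subgroup $K'$ acting on $U$ by scalars has $\cut(K,K')\leq Cet$. So $\cut(G_i,K')\leq Ce\lambda$.

Each element of $K'$ acts on $V_i$ as a scalar multiple of $\sigma\otimes1$, with $\sigma$ fixing $p$ and $p'$. It therefore commutes with $M_{pp'}\otimes\End(W)$. These spaces span $\End(V_i)$, which completes the proof.
\end{proof}

\subsection{Consequences and sharpness}\label{sec:sharp}

\begin{corollary}\label{cor:perm}
If $G\subset\Sym_N$ acts on $\CC^N$ by permuting coordinates, then $\gfield\leq Ca\log N$. If $G$ is the automorphism group of a graph on $N$ vertices, possibly directed and edge-colored, then also $\bfield\leq Ca\log N$.
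\end{corollary}

\begin{proof}
An element of $G^{(3)}$ fixes $\sum x_i^3$. It thus preserves the Hessian $\prod x_i$ up to a scalar, and is a monomial matrix. It also fixes $\sum x_i$, so it is a permutation. Hence $\ggrp\leq3$. For a graph, it moreover fixes the sum of $x_i^2x_j$ over the arcs $(i,j)$ of each color, so $\bgrp\leq3$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The group $\Sym_N$ has $\bgrp\leq3$ and $\gfield=N$, so an additive error of order $N$ occurs in the orthogonal case. For $d\geq3$, the monomial group $(\ZZ/d\ZZ)\wr\Sym_N$ is the stabilizer of $\sum x_i^d$. It has $\bgrp=\ggrp=d$ and $\bfield=\gfield=Nd$. So a multiplicative error of order $N$ occurs in general, however large $\bgrp$ is.
\end{example}

\begin{example}
Let $G$ be the automorphism group of the rooted binary tree of height $h$, acting on its $N=2^h$ leaves. This is a $2$-group. Coloring pairs of leaves by their distance shows that $\bgrp\leq3$. List the variables of a monomial of degree $j$ from left to right, with multiplicity. The orbit of the monomial is determined by the $j-1$ distances between consecutive variables, each of which takes one of $h+1$ values. So there are at most $(h+1)^d$ orbits of nonconstant monomials of degree at most $d$. It follows that
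\[
\gfield\geq\frac{\log N}{\log(1+\log N)}.
\]
Thus for solvable groups the error term is optimal up to a factor $\log\log N$.
\end{example}

\begin{example}
Let $d\geq4$, and let $A=\{(\zeta_1,\zeta_2):\zeta_1^d\zeta_2=\zeta_2^d=1\}$ act diagonally on $\CC^2=\RR^4$. Let $G\subset O_4(\RR)$ be generated by $A$ and complex conjugation. The invariants of degree at most $2d-2$ are polynomials in
\[
|z_1|^2,\quad|z_2|^2,\quad\operatorname{Re}(z_1^dz_2),\quad\operatorname{Re}(z_2^d).
\]
The stabilizer of these four polynomials is $G$, so $\bgrp\leq d+1$. But their general fiber has $4|A|=2|G|$ points, so $\bfield\geq2d-1$. Hence the coefficient $5$ in Theorem~\ref{thm:main} cannot be replaced by a number less than $2$.
\end{example}

\section{The transference theorem}\label{sec:transference}

We need a lattice estimate. It is a standard application of Poisson summation, in the manner of \cite{Ban}; we include a proof for completeness.

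\begin{lemma}\label{lem:covering}
Let $L\subset\RR^k$ be a full-rank lattice whose dual has no nonzero vector of sup norm less than $\theta$. Put $R=2\lceil\ln2k\rceil+2$. Then every point of $\RR^k$ is at sup distance less than $R/\theta$ from a point of $L$.
\end{lemma}

\begin{proof}
Rescale so that $\theta=1$, and write $R=2p+2$. Put
\[
\phi(x):=\Big(\frac{\sin(\pi x/R)}{\pi x/R}\Big)^R,\qquad\Psi(x):=\Big(R^{2p}-\sum_ix_i^{2p}\Big)\prod_j\phi(x_j).
\]
The function $\Psi$ is bounded by a multiple of $\prod(1+x_j^2)^{-1}$, and its Fourier transform is supported in $[-1/2,1/2]^k$. By Poisson summation, its sum over any translate of $L$ equals $\int\Psi/\det L$.

We have $\int y^{2p}(\sin y/y)^R\,dy\leq\int(\sin y/y)^2\,dy=\pi$. Also $(\sin y/y)^R\geq5/6$ for $|y|\leq R^{-1/2}$. Hence
\[
\frac{\int x^{2p}\phi}{\int\phi}\leq2\sqrt R\,\Big(\frac R\pi\Big)^{2p}<\frac{R^{2p}}k,
\]
because $\pi^{2p}\geq e^p3^p>2k\sqrt R$. Thus $\int\Psi>0$. Every translate of $L$ therefore contains a point where $\Psi>0$, and such a point has sup norm less than $R$.
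\end{proof}

We also use two facts about permutation groups. For a transitive group $Q$ of degree $n>1$, the points can be colored with at most $48|Q|^{1/n}$ colors so that only the identity preserves the coloring \cite[Theorem~1.2]{DHM}. If $Q$ has no alternating composition factor of degree greater than $d\geq4$, then $|Q|\leq d^{n-1}$ \cite[Corollary~1.5]{Mar}.

\begin{theorem}\label{thm:transference}
We have
\[
\ggrp\geq\frac1\theta\qquad\text{and}\qquad\Dspan\leq\frac{C\min(a,N)\,N\log N}\theta.
\]
\end{theorem}

\begin{proof}
Diagonalize an element that attains $\theta$, with eigenvalues $e^{2\pi iy_j}$ and $|y_j|\leq\theta$. If $x^\alpha$ occurs in an invariant of degree less than $1/\theta$, then $\sum\alpha_jy_j$ is an integer of modulus less than $1$, and so is zero. Thus the nonzero matrix $\operatorname{diag}(y_j)$ annihilates all such invariants. The first inequality follows from Observation~\ref{obs:nonzero}.

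For the second, take the decomposition of Lemma~\ref{lem:blocks}, and put $d_i=D(H_i)$. The numbers $d_i$ are constant on $G$-orbits of indices. By Proposition~\ref{prop:dichotomy},
\[
\sum d_i\leq C\min(a,N)\,N.
\]
Choose vectors $v_i\in V_i$, forms $f_i$ that witness $D(H_i)$ at $v_i$, and linear forms $\ell_i$ on $V_i$ with $\ell_i(v_i)=1$. Apply the two facts above to each orbit of $G$ on the indices. This gives a coloring $\chi:\{1,\dots,k\}\to\{1,\dots,n_0\}$, with $n_0\leq C\min(a,N)$, that is preserved only by elements stabilizing every $V_i$.

Let $A\subset G$ be the group of elements that are scalar on every $V_i$, viewed as a subgroup of $(\CC^\times)^k$. Let $L\subset\ZZ^k$ be the lattice of characters that are trivial on $A$, so that $\ZZ^k/L$ is the character group of $A$. The dual of $L$ consists of the $y\in\RR^k$ with $(e^{2\pi iy_j})_j\in A$. Its nonzero vectors have sup norm at least $\theta$. By Lemma~\ref{lem:covering}, there is a set $B$ of representatives for $\ZZ^k/L$ whose elements satisfy
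\[
(2\chi(i)-2)\frac R\theta<b_i<2\chi(i)\frac R\theta\qquad(1\leq i\leq k).
\]
In particular $b_i>0$, and $b_i<b_j$ whenever $\chi(i)<\chi(j)$.

For real $s>0$, define
\[
v(s):=\sum_is^{\chi(i)}v_i,\qquad\psi_s(x):=\sum_{b\in B}\prod_i\big(f_i\ell_i^{b_i}\big)\big(s^{-\chi(i)}x_i\big).
\]
Then $\psi_s(v(s))=|A|$. We show that $\psi_s(gv(s))\to0$ as $s\to\infty$, for every $g\neq1$.

\emph{Case 1: $g\in A$.} The value is a multiple of the sum of all characters of $A$ at $g$, so it is zero.

\emph{Case 2: $g$ stabilizes every $V_i$, but $g\notin A$.} Then $f_i(gv_i)=0$ for some $i$, and the value is again zero.

\emph{Case 3: $gV_{\sigma(i)}=V_i$ for a permutation $\sigma\neq1$.} The term indexed by $b$ is a constant times a power of $s$, with exponent
\[
\sum_i\big(\chi(\sigma i)-\chi(i)\big)(d_i+b_i)=\sum_i\big(\chi(\sigma i)-\chi(i)\big)b_i.
\]
The equality holds because $d_{\sigma i}=d_i$. For each $j$, the set $\{i:\chi(i)\geq j\}$ is the unique set of its size that maximizes $\sum b_i$. Summing over $j$ and using $\chi\circ\sigma\neq\chi$, we see that the exponent is negative.

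For large $s$, the matrix $\big(\psi_s(g^{-1}hv(s))\big)_{g,h\in G}$ is therefore invertible. So the evaluation map \eqref{eq:evaluation} at $v(s)$ is surjective in degree
\[
\deg\psi_s\leq\sum d_i+\frac{2n_0kR}\theta.
\]
Since $k\leq N$, $R\leq C\log N$ and $\theta\leq1/2$, the theorem follows.
\end{proof}

\begin{corollary}
If $G\subset GL_N(\QQ)$, then $\Dspan$ and $\bfield$ are at most $CN^2\log N$.
\end{corollary}

\begin{proof}
For $g\neq1$, the product of $1-\zeta$ over the eigenvalues $\zeta\neq1$ of $g$ is a nonzero integer. So $|1-\zeta|\geq1$ for some eigenvalue, and $\theta\geq1/6$.
\end{proof}

\begin{example}
The diagonal group $(\ZZ/d\ZZ)^N$ has $\bfield=d=1/\theta$, so the lower bound is attained. For the upper bound, let $d\geq4$ and $a\geq5$, with $a$ dividing $N$. Let $G$ consist of the elements of the monomial group $((\ZZ/d\ZZ)\wr\Sym_a)^{N/a}$ whose underlying permutation is even. Then $\theta=1/d$. A polynomial that transforms by the sign of the permutation is divisible by $N/a$ Vandermonde determinants in the $x_i^d$. Hence
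\[
\bfield\geq\bgrp\geq\frac{(a-1)N}{2\theta}.
\]
So the upper bound is optimal up to the factor $\log N$, throughout the range of $a$.
\end{example}

\section{Open questions}\label{sec:questions}

The examples in Section~\ref{sec:sharp} force an error term of order $a$ when $a=N$, and of order $\log N/\log\log N$ when $a$ is bounded. They do not force the product $a\log N$.

\begin{question}
Does Theorem~\ref{thm:main} hold with $a+\log N$ in place of $\lambda$? In the orthogonal case, can the coefficient $5$ be lowered to $2$?
\end{question}

\begin{question}
Can the factor $\log N$ be removed from Theorem~\ref{thm:transference}?
\end{question}

Characteristic zero is used in Section~\ref{sec:reduction}, through derivatives, and in Sections~\ref{sec:primitive} and~\ref{sec:transference}, through absolute values.

\begin{question}
Does Theorem~\ref{thm:main} hold in positive characteristic, with $G^{(d)}$ regarded as a group scheme?
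\end{question}

Finally, orbit recovery is also studied for infinite groups.

\begin{question}
Is $\bfield\leq C(\bgrp+N)$ for every compact group $G\subset O_N(\RR)$, with $G^{(d)}$ taken inside $GL_N(\RR)$?
\end{question}

\end{document}
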